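\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\huz}{H^1_0(\Omega)}
\newcommand{\into}{\int_\Omega}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[The Lazer-McKenna problem with arbitrary measures]{Solvability of the Lazer-McKenna problem with arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the nonnegative $\sigma$-finite measures $\mu$ for which the singular problem
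$$
\begin{cases}
-\dive(A(x)\nabla u)=\dfrac{\mu}{u^{\gamma}} & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega
\end{cases}
$$
has a solution. The exponent $\gamma>0$ and the bounded domain $\Omega\subset\mathbb{R}^N$ are arbitrary, the coefficients are merely measurable, and the Green potential of $\mu$ may be identically infinite. We estimate the solution at every point up to a factor $2$ and identify the critical value of $\gamma$ attached to a diffuse measure. For $\gamma>1$ we also characterize, by a capacitary integral, the diffuse data whose solution has finite energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the solvability of
\begin{equation}\label{P}
\begin{cases}
Lu:=-\dive(A(x)\nabla u)=\dfrac{\mu}{u^{\gamma}} & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
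\end{equation}
where $\Omega\subset\mathbb{R}^N$, $N\ge2$, is a bounded domain, $A$ is a bounded symmetric elliptic matrix, $\gamma>0$, and $\mu$ is a nonnegative measure, possibly of infinite mass.

For smooth positive data the theory goes back to \cite{crt,lm}, and Lazer and McKenna found that the solution belongs to $\huz$ exactly when $\gamma<3$. Integrable data were treated by Boccardo and Orsina \cite{bo}. Orsina and Petitta \cite{op} proved existence for bounded measures which do not charge sets of zero $2$-capacity (\emph{diffuse} measures) if $\gamma\ge1$; for $\gamma<1$ their hypotheses involve capacities depending on $\gamma$. It is now known that every nonzero bounded diffuse measure is admissible for every $\gamma>0$, also for more general operators and nonlinearities: see \cite{kl,ddo,olpe} and the survey \cite{survey}.

The largest class of data that we know of is due to Klimsiak \cite{kl}. Denoting by $G$ the Green operator of $L$, he proves existence and uniqueness for every diffuse $\mu\ne0$ such that
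\begin{equation}\label{old}
G\mu\not\equiv\infty ,
\end{equation}
that is, whenever the \emph{linear} problem with datum $\mu$ is solvable. For the Laplacian in a smooth domain, \eqref{old} says that the distance to the boundary is $\mu$-integrable. In dimension one this condition is also necessary \cite{ta}. Likewise, in the class of functions continuous up to the boundary, \eqref{P} is solvable if and only if the linear problem is \cite[Theorem 1.3]{hara}. In general, however, \eqref{old} is not necessary, since $u$ may become large where $\mu$ is large.

We replace \eqref{old} by a necessary and sufficient condition. Let $\zeta$ be the potential of the uniform probability measure on a fixed ball compactly contained in $\Omega$. We show that, for a diffuse measure $\mu\neq0$, problem \eqref{P} has a solution if and only if
\begin{equation}\label{new}
\Big(\into f^{\frac{\gamma}{\gamma+1}}\,\zeta\,d\mu\Big)^{\frac{\gamma+1}{\gamma}}\le C\,\sup_{\Omega}\frac{G(f\zeta\mu)}{\zeta}
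\qquad\text{for every Borel } f:\Omega\to[0,\infty),
\end{equation}
with $C$ independent of $f$. A pointwise version of the best constant in \eqref{new} determines $u(x)$ up to a factor $2$, and it decides which concentrated parts can be added to $\mu$. We obtain a criterion of the same kind when $s^{-\gamma}$ is replaced by any positive, continuous, nonincreasing function vanishing at infinity.

Several explicit statements follow. Each diffuse $\mu\ne0$ has a critical exponent $\gamma_\mu\in[0,\infty]$, given by a capacitary formula, such that \eqref{P} is solvable for $\gamma>\gamma_\mu$ and is not for $\gamma<\gamma_\mu$. The measures satisfying \eqref{old} all have $\gamma_\mu=0$. Condition \eqref{new} is a weighted inequality and not a closed integral test, and there is a reason for this: at $\gamma=\gamma_\mu$ we exhibit two densities on a ball, equimeasurable on every concentric sphere, only one of which is admissible.

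Finally, we extend the Lazer-McKenna theorem to diffuse measures and arbitrary bounded domains. For $\gamma>1$ there is a solution in $\huz$ if and only if
$$
\int_0^\infty\Big(\frac{\Phi(s)}{s}\Big)^{\frac{2}{\gamma+1}}ds<\infty,
\qquad \Phi(s)=\inf\{\mu(\Omega\setminus E):\ \capa(E)\le s\}.
$$
For $\gamma<1$ this question was settled by Hara \cite[Theorem 1.2]{hara}. For $\gamma>1$ the known criterion, due to Sun and Zhang \cite{sz} (see also \cite{eov}), concerns positive $\mu\in L^1(\Omega)$ and asks for a function $z\in\huz$ with $\into|z|^{1-\gamma}d\mu<\infty$. The sharp range of $\gamma$ for data in $L^m(\Omega)$ is found in \cite{olpe}.

Some of the ideas we use come from elsewhere. The monotone approximation is that of \cite{bo,op}, and comparison and uniqueness in the class of potentials are already in \cite{kl}. Existence criteria by duality, for increasing convex nonlinearities, are due to Baras and Pierre \cite{bp}. Two-sided bounds by potentials built from best constants were introduced, for positive sublinear powers, by Cao and Verbitsky \cite{cv} (see also \cite{ve}). Our capacitary integrals are modelled on those of Maz'ya and Netrusov \cite[Section 11.6]{maz}, and Picone's inequality is used as in \cite{hara}.

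Section \ref{s2} collects the potential theory that we need. In Section \ref{s3} we state the existence theorems and prove the key estimate on the approximating problems, and in Section \ref{s4} we complete the proofs. Section \ref{s5} contains the critical exponent and the examples. The last section is about finite energy.

\section{Preliminaries on capacity and potentials}\label{s2}

\subsection{Notation}
The set $\Omega$ is bounded, open and connected, with no regularity assumed on its boundary. The matrix $A$ is measurable and symmetric, and $\alpha|\xi|^2\le A(x)\xi\cdot\xi\le\beta|\xi|^2$ with $0<\alpha\le\beta$. We put $\E(v,z)=\into A\nabla v\cdot\nabla z\,dx$ and $d(x)={\rm dist}(x,\partial\Omega)$. The letters $c,C$ stand for positive constants, $X\approx Y$ means $cY\le X\le CY$, and $0\cdot\infty=0$.

The $2$-capacity relative to $\Omega$ is denoted by $\capa$, and ``q.e.'' means outside a set of zero capacity. Sobolev functions are identified with their quasicontinuous representatives, so that
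$$
\capa(E)=\inf\Big\{\into|\nabla z|^2dx:\ z\in\huz,\ z\ge1\text{ q.e. on }E\Big\}.
$$
A \emph{measure} is a nonnegative $\sigma$-finite Borel measure on $\Omega$. It splits uniquely as $\mu=\mu_d+\mu_c$, where $\mu_d$ is diffuse and $\mu_c$ is carried by a set of zero capacity.

\subsection{Superharmonic functions and diffuse measures}
Harmonicity always refers to $L$. Let $\Su$ be the cone of nonnegative superharmonic functions on $\Omega$; they are defined at every point, lower semicontinuous and not identically infinite. We use the following classical facts \cite{lsw,hh,hkm,fot}.

\begin{itemize}
\item[(F1)] $\Su$ is stable under sums and minima. Its elements are locally integrable, quasicontinuous, finite q.e., and either positive or identically zero. An inequality between two of them which holds a.e. holds everywhere. The limit of a nondecreasing sequence in $\Su$ is in $\Su$ or is identically infinite.
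\item[(F2)] The Green function $G(x,y)$ is positive and symmetric. For a measure $\nu$, the function $G\nu=\into G(\cdot,y)\,d\nu(y)$ is either identically infinite or in $\Su$. In the second case, which occurs if $\nu(\Omega)<\infty$, it is called a \emph{potential}. Each $w\in\Su$ is uniquely written as $G\nu+H$ with $H\ge0$ harmonic. Here $\nu$ is locally finite, $w\in W^{1,1}_{\rm loc}(\Omega)$, $Lw=\nu$ in the sense of distributions, and $H$ is the greatest harmonic minorant of $w$. In particular, an element of $\Su$ lying below a potential is a potential.
\item[(F3)] A measure $\nu$ belongs to $H^{-1}(\Omega)$ if and only if its energy $\into G\nu\,d\nu$ is finite. In this case $\nu$ is diffuse, $G\nu\in\huz$, and $\E(G\nu,z)=\into z\,d\nu$ for all $z\in\huz$.
\end{itemize}

The next two lemmas are essentially known. We prove them because our measures need not be locally finite.

\begin{lemma}\label{basic}
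Let $\nu$ be a diffuse measure and let $w\in\Su$.
\begin{itemize}
\item[(a)] There are compact sets $F_1\subset F_2\subset\dots\subset\Omega$ such that $\nu(F_n)<\infty$, $G(\chi_{F_n}\nu)$ is bounded, and $\nu(\Omega\setminus\bigcup_nF_n)=0$.
\item[(b)] If $G\nu\le w$ $\nu$-a.e., then $G\nu\le w$ in $\Omega$.
\item[(c)] If $w>0$ and $G\nu\le w$, then $\into z^2w^{-1}d\nu\le\E(z,z)$ for all $z\in\huz$.
\end{itemize}
\end{lemma}

\begin{proof}
We first prove (b) when $\nu$ has finite energy. By (F2), $\min(G\nu,w)=G\lambda$ for some measure $\lambda$, and
$$
\into G\lambda\,d\lambda\le\into G\nu\,d\lambda=\into G\lambda\,d\nu\le\into G\nu\,d\nu<\infty .
$$
Thus $z=G\nu-G\lambda$ is in $\huz$, is nonnegative q.e. and vanishes $\nu$-a.e. Hence $\E(z,z)=\into z\,d\nu-\into z\,d\lambda\le0$, and $G\nu\le w$ by (F1).

For (a), take a Borel function $g>0$ with $\into g\,d\nu<\infty$. Since $G(g\nu)$ is finite q.e., the sets $\{g\ge1/n,\ G(g\nu)\le n\}$ increase to a set of full $\nu$-measure. By inner regularity of $g\nu$ they contain increasing compact sets $F_n$ whose union has full measure. Then $\nu(F_n)<\infty$ and $G(\chi_{F_n}\nu)\le n^2$ on $F_n$, hence in $\Omega$ by the case of (b) just proved. The general case of (b) follows by applying that case to $\chi_{F_n}\nu$ and letting $n\to\infty$.

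For (c), let $z\in C_c^\infty(\Omega)$, $\eps>0$ and $v=G(\chi_{F_n}\nu)+\eps$. With $X=\nabla z-\frac zv\nabla v$ we have
$$
\int_{F_n}\frac{z^2}{w+\eps}\,d\nu\le\int_{F_n}\frac{z^2}{v}\,d\nu
=\E\Big(v,\frac{z^2}{v}\Big)=\E(z,z)-\into AX\cdot X\,dx\le\E(z,z).
$$
Let $n\to\infty$ and $\eps\to0$. The inequality extends to $\huz$ by Fatou's lemma, because a sequence converging in $\huz$ has a subsequence converging q.e.
\end{proof}

\begin{lemma}\label{comp}
Let $\mu$ be diffuse, let $f,g:\Omega\to[0,\infty)$ be Borel functions, let $v=G(f\mu)$, and let $w\in\Su$ satisfy $Lw\ge g\mu$. If $f\le g$ on $\{v>w\}$, then $v\le w$ in $\Omega$.
\end{lemma}

\begin{proof}
Put $v_0=G(\min(f,g)\mu)$ and $\nu=(f-g)^+\mu$. Then $v=v_0+G\nu$ and, by (F2), $w=v_0+w_0$ with $w_0\in\Su$. At $\nu$-almost every point we have $v\le w$ and $v_0<\infty$, hence $G\nu\le w_0$. Lemma \ref{basic}(b) gives the result.
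\end{proof}

\section{Setting and main existence results}\label{s3}

We study \eqref{P} as the case $h(s)=s^{-\gamma}$ of
\begin{equation}\label{Ph}
Lu=h(u)\mu\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $h:(0,\infty)\to(0,\infty)$ is continuous and nonincreasing, and $h(\infty):=\lim_{s\to\infty}h(s)=0$. No rate is prescribed at zero or at infinity.

\begin{definition}\label{def}
A \emph{supersolution} of \eqref{Ph} is a positive $w\in\Su$ such that $Lw\ge h(w)\mu$. A \emph{solution} is a positive potential $u$ such that $Lu=h(u)\mu$. Equivalently, $u>0$, $u\not\equiv\infty$ and $u=G(h(u)\mu)$ in $\Omega$.
\end{definition}

\begin{remark}
The boundary condition is the requirement that $u$ have no positive harmonic minorant. For diffuse data this is the analytic form of the definition in \cite{kl}. If $L=-\Delta$ and $\Omega$ is smooth, it is the usual very weak formulation, with test functions in $C^2(\overline\Omega)$ vanishing on $\partial\Omega$.

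In any domain, a function $w\in\Su$ such that $w^\theta\in\huz$ for some $\theta\ge1$ is a potential. Indeed, $(w-\eps)^+\in\huz$ lies below the solution of the corresponding obstacle problem, which is a potential by (F3). So every harmonic minorant of $w$ is at most $\eps$, for all $\eps>0$. Since nonnegative weak supersolutions in $H^1_{\rm loc}(\Omega)$ have a representative in $\Su$, Definition \ref{def} includes the finite energy solutions and the solutions built in \cite{bo,op} for $\gamma\ge1$.
\end{remark}

Fix a ball $B_0\subset\subset\Omega$, let $\rho_0$ be the normalized Lebesgue measure on $B_0$, and set $\zeta=G\rho_0$. For the Laplacian in a smooth domain, $\zeta\approx d$. Since $\into G\nu\,d\rho_0=\into\zeta\,d\nu$, condition \eqref{old} reads $\into\zeta\,d\mu<\infty$.

\begin{theorem}\label{main}
Let $\gamma>0$ and let $\mu\ne0$ be a diffuse measure. The following are equivalent:
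\begin{itemize}
\item[(i)] problem \eqref{P} has a solution;
\item[(ii)] problem \eqref{P} has a supersolution;
\item[(iii)] inequality \eqref{new} holds for some constant $C$.
\end{itemize}
\end{theorem}

This is a special case of a statement about all $h$ and all $\mu$. Define
$$
h_*(\tau)=\inf_{s>0}\,\big(h(s)+\tau s\big),\qquad\tau\ge0 .
$$
This function is concave and nonnegative, and $h_*(0)=0$. For a probability measure $\rho$ on $\Omega$, put $m=G\rho$ and call a Borel function $f:\Omega\to[0,\infty)$ \emph{$\rho$-admissible} if
$$
G(fm\mu_d)\le m\quad\text{in }\Omega .
$$
This is a linear constraint, and it does not involve $h$. We set
$$
\kappa_\rho(\mu)=\sup\Big\{\into h_*(f)\,m\,d\mu_d:\ f\text{ is $\rho$-admissible}\Big\},
$$
and we write $\kappa(\mu)=\kappa_{\rho_0}(\mu)$ and $\K\mu(x)=\kappa_{\delta_x}(\mu)$.

\begin{theorem}\label{general}
Let $\mu$ be any measure. Problem \eqref{Ph} has a solution if and only if
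\begin{equation}\label{crit}
\mu_d\neq0,\qquad \lim_{t\to0^+}\kappa(t\mu)=0,\qquad\text{and}\qquad \K\mu=\infty\quad\mu_c\text{-a.e.}
\end{equation}
The solution is unique, lies below every supersolution, and satisfies
\begin{equation}\label{twosided}
\tfrac12\,\K\mu(x)\le u(x)\le2\,\K\mu(x)\qquad\text{for every }x\in\Omega .
\end{equation}
If $\mu\ne0$ is diffuse, a supersolution exists if and only if $\kappa(\mu)<\infty$.
\end{theorem}

\begin{remark}
In \cite{kl,ddo,olpe} the part $\mu_c$ is discarded by definition when $h(\infty)=0$. With that convention the last condition in \eqref{crit} is simply dropped. With Definition \ref{def}, it says that $\mu_c$ must sit where the solution with datum $\mu_d$ is infinite, and this can happen. In the unit ball, with $L=-\Delta$ and $0<b(\gamma+1)<N-2$, the function $u=|x|^{-b}-1$ solves \eqref{P} for the bounded measure $-u^\gamma\Delta u\,dx+\delta_0$.
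\end{remark}

\begin{remark}
Only the $2$-capacity plays a role, whatever $\gamma$ is. Let $\gamma<1$, $N\ge3$ and $q=\frac{N(\gamma+1)}{N-1+\gamma}<2$. Theorem 3.4 of the arXiv version of \cite{op} is stated for measures diffuse with respect to the $q'$-capacity, but its proof uses the decomposition available for the $q$-capacity, and it should be read in that way. Indeed, let $\mu$ be the sum of the Lebesgue measure and of the area measure on an $(N-2)$-dimensional disc $D\subset\subset\Omega$. This measure is diffuse with respect to the $p$-capacity exactly when $p>2$. A solution in the sense of \cite{op} would then be in $W^{1,p}_{\rm loc}(\Omega)$ for some $p>2$, hence finite $\mu$-a.e. So $u^{-\gamma}\mu\in H^{-1}_{\rm loc}(\Omega)$ would charge $D$, which has zero $2$-capacity.
\end{remark}

\subsection{The approximating problems and the key estimate}
In this subsection $\mu\neq0$ is diffuse. Let $F_n$ be given by Lemma \ref{basic}(a), with $\mu(F_1)>0$, and put $\mu_n=\chi_{F_n}\mu$. By Lemma \ref{basic}(c) with $w$ constant, $\huz$ maps continuously into $L^2(\mu_n)$.

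\begin{proposition}\label{approx}
There are bounded potentials $u_n\in\huz$ such that
\begin{equation}\label{Pn}
u_n=G\big(h(v_n)\mu_n\big),\qquad v_n:=u_n+\tfrac1n ,
\end{equation}
and $0<u_n\le u_{n+1}$. Their limit $U$, which may be identically infinite, lies below every supersolution and satisfies
\begin{equation}\label{fatou}
G(h(U)\mu)\le U .
\end{equation}
If \eqref{Ph} has a solution, then this solution is $U$.
\end{proposition}

\begin{proof}
The function $H_n(s)=\int_0^sh(t^++\frac1n)\,dt$ is concave, Lipschitz and of class $C^1$. Therefore $\frac12\E(v,v)-\into H_n(v)\,d\mu_n$ is convex, continuous and coercive on $\huz$, and it has a minimizer $v$. By the Euler equation and (F3), $v$ agrees q.e. with the positive bounded potential $u_n=G(h(v^++\frac1n)\mu_n)$. This gives \eqref{Pn}.

On $\{u_n>u_{n+1}\}$ we have $h(v_n)\chi_{F_n}\le h(v_{n+1})\chi_{F_{n+1}}$. If $w$ is a supersolution, on $\{u_n>w\}$ we have $h(v_n)\chi_{F_n}\le h(w)$. Lemma \ref{comp} yields $u_n\le u_{n+1}$ and $u_n\le w$. Fatou's lemma in \eqref{Pn} gives \eqref{fatou}. Finally, if $u$ is a solution, then $U\le u=G(h(u)\mu)\le G(h(U)\mu)\le U$.
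\end{proof}

The main step is the next lemma. Its upper bound for $U$ is obtained by constructing an almost optimal admissible function from a linear Schr\"odinger equation.

\begin{lemma}\label{key}
Let $\rho$ be a probability measure on $\Omega$ and $m=G\rho$. For every positive $w\in\Su$ and every $\rho$-admissible $f$,
\begin{gather}
\into wfm\,d\mu\le\into w\,d\rho,\label{k1}\\
\kappa_\rho(\mu)\le\into h(w)\,m\,d\mu+\into w\,d\rho .\label{k2}
\end{gather}
Moreover,
\begin{equation}\label{k3}
\tfrac12\,\kappa_\rho(\mu)\le\into U\,d\rho\le2\,\kappa_\rho(\mu).
\end{equation}
\end{lemma}

\begin{proof}
If $w=G\lambda$, the symmetry of $G$ gives
$$
\into wfm\,d\mu=\into G(fm\mu)\,d\lambda\le\into m\,d\lambda=\into w\,d\rho .
$$
A general $w$ is the increasing limit of the potentials $\min(w,k\zeta)$, so \eqref{k1} holds. Since $h_*(f)\le h(w)+fw$ wherever $w$ is finite, hence $\mu$-a.e., \eqref{k2} follows.

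The first inequality in \eqref{k3} is trivial if $U\equiv\infty$. Otherwise we take $w=U$ in \eqref{k2} and observe that, by \eqref{fatou},
$$
\into h(U)\,m\,d\mu=\into G(h(U)\mu)\,d\rho\le\into U\,d\rho .
$$

We turn to the second inequality. Fix $n$ and $k$, put $m_k=\min(m,k)\in\Su$, and let $V\ge0$ be a bounded Borel function. We claim that there is a bounded Borel function $\psi\ge0$ such that
\begin{equation}\label{schr}
\psi+G(V\psi\mu_n)=m_k\quad\text{in }\Omega .
\end{equation}
By the Lax-Milgram lemma there is $\varphi\in\huz$ with
$$
\E(\varphi,z)=\into V(m_k-\varphi)z\,d\mu_n\qquad\text{for all }z\in\huz .
$$
The measures $\nu^\pm=V(m_k-\varphi)^\pm\mu_n$ have densities in $L^2(\mu_n)$. Thus they belong to $H^{-1}(\Omega)$, and $\varphi=G\nu^+-G\nu^-$ q.e. At $\nu^+$-almost every point we have $\varphi<m_k$, and so $G\nu^+\le m_k+G\nu^-$. By Lemma \ref{basic}(b) the last inequality holds everywhere. Hence $\varphi\le m_k$ q.e., so that $\nu^-=0$ and $G\nu^+\le m_k$ in $\Omega$. The function $\psi=m_k-G\nu^+$ satisfies \eqref{schr}.

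Integrating \eqref{schr} against $h(v_n)\mu_n$, and using \eqref{Pn} and $u_n\le v_n$, we get
\begin{equation}\label{dual}
\into m_k\,h(v_n)\,d\mu_n=\into\big(h(v_n)+Vu_n\big)\psi\,d\mu_n\le\into\big(h(v_n)+Vv_n\big)\psi\,d\mu_n .
\end{equation}
Now choose $V=h(v_n)/v_n$. We have $h(s)\ge h(v_n)$ for $s\le v_n$ and $Vs\ge h(v_n)$ for $s\ge v_n$. Therefore $h_*(V)\ge h(v_n)$, that is,
$$
h(v_n)+Vv_n\le2h_*(V).
$$
Let $f=\chi_{F_n}V\psi/m$, with $f=0$ on the $\mu$-negligible set $\{m=\infty\}$. By \eqref{schr}, $f$ is $\rho$-admissible. Since $0\le\psi\le m$, concavity gives $\psi\,h_*(V)\le m\,h_*(f)$ $\mu_n$-a.e. So \eqref{dual} implies
$$
\into m_k\,h(v_n)\,d\mu_n\le2\kappa_\rho(\mu).
$$
As $k\to\infty$ the left-hand side increases to $\into u_n\,d\rho$. Letting $n\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{s4}

\begin{proof}[Proof of Theorem \ref{general}]
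In the first three steps $\mu\ne0$ is diffuse.

\emph{Step 1: uniqueness, estimates and supersolutions.} By Proposition \ref{approx}, a solution must be $U$, and it lies below every supersolution. Estimate \eqref{twosided} is \eqref{k3} with $\rho=\delta_x$. If a supersolution exists, then $U\in\Su$, and $\kappa(\mu)<\infty$ by \eqref{k3}. Conversely, if $\kappa(\mu)<\infty$, then $U\in\Su$ by \eqref{k3}. By \eqref{fatou} the function $w=U+G(h(U)\mu)$ is in $\Su$, and $Lw\ge h(U)\mu\ge h(w)\mu$.

\emph{Step 2: necessity.} Let $u$ be a solution and $\nu=h(u)\mu$, so that $\into\zeta\,d\nu=\into u\,d\rho_0<\infty$. Given $\eps>0$, choose $j$ with $\int_{\Omega\setminus F_j}\zeta\,d\nu<\eps$. Since $u$ has a positive minimum on $F_j$, the potential $G(\chi_{F_j}\nu)$ is bounded by some $M>0$. Put
$$
w=\eps+2\,G(\chi_{\Omega\setminus F_j}\nu),\qquad\text{so that}\qquad\into w\,d\rho_0\le3\eps .
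$$
Where $u\ge2M$ we have $w\ge2(u-M)\ge u$, and so $h(w)\le h(u)$. Elsewhere $h(w)\le h(\eps)\le h(\eps)h(u)/h(2M)$. Hence $\into h(w)\zeta\,d\mu<\infty$, and \eqref{k2}, applied to $t\mu$, gives
$$
\limsup_{t\to0^+}\kappa(t\mu)\le\limsup_{t\to0^+}\Big(t\into h(w)\zeta\,d\mu+3\eps\Big)=3\eps .
$$

\emph{Step 3: sufficiency.} We have to show that no mass is lost in \eqref{fatou}. Choose $t_j>0$ with $\kappa(t_j\mu)\le2^{-j}$, and let $w_j$ be the limit given by Proposition \ref{approx} for the measure $t_j\mu$. By \eqref{k3} and \eqref{fatou},
$$
\into w_j\,d\rho_0\le2^{1-j},\qquad G(h(w_j)\mu)\le w_j/t_j .
$$
In particular each $w_j$, and $W=\sum_jw_j$, belong to $\Su$. For $n\ge k$ we have
\begin{equation}\label{split}
u_n\le G(h(v_n)\mu_k)+G\big(h(w_j)\chi_{\Omega\setminus F_k}\mu\big)+w_j .
\end{equation}
Indeed, at a point where \eqref{split} fails we have $v_n>w_j$, and hence
$$
h(v_n)\chi_{F_n}\le h(v_n)\chi_{F_k}+h(w_j)\chi_{\Omega\setminus F_k}.
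$$
So Lemma \ref{comp} applies.

Fix $x$ with $W(x)<\infty$ and let $n\to\infty$ in \eqref{split}. On $F_k$ we have $h(v_n)\le h(\min_{F_k}u_1)$, and $G\mu_k$ is bounded. By dominated convergence,
$$
U(x)\le G(h(U)\mu_k)(x)+G\big(h(w_j)\chi_{\Omega\setminus F_k}\mu\big)(x)+w_j(x)<\infty .
$$
The middle term tends to zero as $k\to\infty$, because $G(h(w_j)\mu)(x)<\infty$. The last one tends to zero as $j\to\infty$. Thus $U\in\Su$ and $U\le G(h(U)\mu)$ a.e. By \eqref{fatou} and (F1), $U=G(h(U)\mu)$ everywhere, so $U$ is a solution.

\emph{Step 4: general measures.} Let $u$ be a solution with datum $\mu$, and put $\nu=h(u)\mu$. Since $h(\infty)=0$, the locally finite measure $\nu$ is carried by $\{G\nu<\infty\}$. Its restriction to a compact subset of $\{G\nu\le k\}$ has finite energy, so $\nu$ is diffuse by (F3). Hence $h(u)\mu_c=0$. This means that $u=\infty$ $\mu_c$-a.e. and that $u$ solves \eqref{Ph} with datum $\mu_d$, which cannot be zero as $u>0$. Conversely, a solution with datum $\mu_d$ which is infinite $\mu_c$-a.e. is a solution with datum $\mu$.

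Now $\kappa$ and $\K$ depend only on $\mu_d$, and a supersolution for $\mu$ is one for $\mu_d$. So all the assertions follow from the previous steps applied to $\mu_d$, since \eqref{twosided} gives $\{u=\infty\}=\{\K\mu=\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $h(s)=s^{-\gamma}$ one computes
$$
h_*(\tau)=(\gamma+1)\Big(\frac\tau\gamma\Big)^{\frac\gamma{\gamma+1}}.
$$
By homogeneity, \eqref{new} is equivalent to $\kappa(\mu)<\infty$. Moreover, $f$ is admissible for $t\mu$ if and only if $tf$ is admissible for $\mu$, whence $\kappa(t\mu)=t^{\frac1{\gamma+1}}\kappa(\mu)$. The conclusion follows from Theorem \ref{general}.
\end{proof}

\begin{remark}
If $h$ is convex and $\mu$ is diffuse, the solution is given exactly by
$$
u(x)=\sup\Big\{\into h_*(V)\,\psi\,d\mu:\ V,\psi\ge0,\ \ \psi+G(V\psi\mu)\le G(x,\cdot)\Big\}.
$$
For the inequality $\le$, take $\rho=\delta_x$ and $V=-h'_+(v_n)\chi_{F_n}$ in \eqref{dual}, so that $h(v_n)+Vv_n=h_*(V)$ on $F_n$. For the other one, observe that
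$$
\into h_*(V)\psi\,d\mu\le\into\big(h(u)+Vu\big)\psi\,d\mu=\into\big(\psi+G(V\psi\mu)\big)h(u)\,d\mu\le u(x).
$$
\end{remark}

\section{The case $G\mu\equiv\infty$}\label{s5}

We now describe how far beyond \eqref{old} one can go in problem \eqref{P}. For a Borel set $E\subset\Omega$ let
$$
\Ca(E)=\inf\Big\{\into w\,d\rho_0:\ w\in\Su,\ w\ge1\text{ on }E\Big\}.
$$
This set function is countably subadditive and at most $1$. For $0<s<1$ put
$$
\Psi(s)=\inf\Big\{\int_{\Omega\setminus E}\zeta\,d\mu:\ \Ca(E)\le s\Big\},\qquad
\gamma_\mu=\limsup_{s\to0^+}\frac{\log(1+\Psi(s))}{|\log s|}.
$$
The function $\Psi$ is nonincreasing, and it is bounded if \eqref{old} holds.

\begin{theorem}\label{expo}
Let $\mu\ne0$ be diffuse. Then
$$
\int_0^1\big(s^\gamma\Psi(s)\big)^{\frac1{\gamma+1}}\frac{ds}s<\infty
\ \Longrightarrow\ \eqref{P}\text{ has a solution}\ \Longrightarrow\
\int_0^1s^\gamma\Psi(s)\,\frac{ds}s<\infty .
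$$
In particular, \eqref{P} has a solution if $\gamma>\gamma_\mu$, and it has none if $\gamma<\gamma_\mu$.
\end{theorem}

\begin{proof}
Assume that the first integral is finite. Let $E_0=\Omega$ and, for $k\ge1$, choose $E_k$ with $\Ca(E_k)\le2^{-k}$ and $\int_{\Omega\setminus E_k}\zeta\,d\mu\le\Psi(2^{-k})+1$. If $f$ is $\rho_0$-admissible, \eqref{k1} gives $\int_Ef\zeta\,d\mu\le\Ca(E)$ for every $E$. So $f=0$ $\mu$-a.e. on $\bigcap_kE_k$. The rest of $\Omega$ is covered by the sets $E_{k-1}\setminus E_k$, and H\"older's inequality on each of them gives
$$
\into f^{\frac\gamma{\gamma+1}}\zeta\,d\mu\le\sum_{k\ge1}\Big(2^{-(k-1)\gamma}\big(\Psi(2^{-k})+1\big)\Big)^{\frac1{\gamma+1}} .
$$
The series converges because $\Psi$ is monotone. Thus \eqref{new} holds.

Next, let $u$ be a solution and $M=\into u\,d\rho_0$. Since $\Ca(\{u>t\})\le M/t$,
\begin{align*}
M=\into u^{-\gamma}\zeta\,d\mu&=\gamma\int_0^\infty t^{-\gamma-1}\int_{\{u\le t\}}\zeta\,d\mu\,dt\\
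&\ge\gamma\int_M^\infty t^{-\gamma-1}\Psi(M/t)\,dt=\gamma M^{-\gamma}\int_0^1s^{\gamma-1}\Psi(s)\,ds .
\end{align*}
This proves the second implication. It also shows that $s^\gamma\Psi(s)\le\gamma\int_0^st^{\gamma-1}\Psi(t)\,dt$ is bounded, so $\gamma\ge\gamma_\mu$. If instead $\gamma>\gamma_\mu$, then $s^\gamma\Psi(s)$ decays like a positive power of $s$, and the first integral converges.
\end{proof}

In the rest of this section $\Omega$ is the unit ball, $L=-\Delta$ and $B_0=B(0,\frac12)$, so that $\zeta\approx d$. For $|\xi|=1$ let $P_\xi(x)=(1-|x|^2)|x-\xi|^{-N}$. This is a positive harmonic function with $\into P_\xi\,d\rho_0=1$.

Given $\sigma\ge0$ and unit vectors $\xi_j$, $j\ge1$, we set
$$
r_j=4^{-j},\qquad s_j=r_j^{N-1},\qquad a_j=j^{-\sigma}s_j^{-\gamma},\qquad B_j=B\big((1-r_j)\xi_j,\,r_j/4\big),
$$
and
\begin{equation}\label{ex}
\mu=\sum_{j\ge1}a_j\,r_j^{-N-1}\chi_{B_j}\,dx .
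\end{equation}
Then $\int_{B_j}\zeta\,d\mu\approx a_j$, and $P_{\xi_j}\ge c/s_j$ on $B_j$. The balls $B_j$ lie in disjoint annuli. Hence the distribution of the density of $\mu$ on each sphere centred at the origin does not depend on the $\xi_j$.

\begin{proposition}\label{sharp}
For every choice of the $\xi_j$, the measure \eqref{ex} satisfies $\Psi(s)\approx s^{-\gamma}|\log s|^{-\sigma}$ for small $s$. Moreover:
\begin{itemize}
\item[(a)] if all the $\xi_j$ are equal, \eqref{P} has a solution if and only if $\sigma>1$;
\item[(b)] if $\xi_j=(\cos2^{-j},\sin2^{-j},0,\dots,0)$, \eqref{P} has a solution if and only if $\sigma>\gamma+1$.
\end{itemize}
\end{proposition}

So each of the two conditions in Theorem \ref{expo} is exact for one of these families. Taking $1<\sigma\le\gamma+1$, we see that solvability is determined neither by the order of magnitude of $\Psi$, nor by the joint distribution of $d$ and of the density of $\mu$.

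\begin{proof}
Using $P_{\xi_j}$ we get $\Ca(B_j)\le Cs_j$. The choice $E=\bigcup_{j>k}B_j$ then gives, for large $k$,
$$
\Psi(Cs_k)\le C\sum_{j\le k}a_j\le Ca_k .
$$
On the other hand, the spherical means of $w\in\Su$ are nonincreasing in the radius, so $\int_{B_k}w\,dx\le Cr_k\into w\,d\rho_0$. It follows that $|E\cap B_k|\le Cr_k\,\Ca(E)$. Since $|B_k|\approx r_ks_k$, a set with $\Ca(E)\le cs_k$, $c$ small, misses half of $B_k$. Hence $\Psi(cs_k)\ge ca_k$. As $\Psi$ is monotone and $a_{k+1}\approx a_k$, the estimate of $\Psi$ follows. By Theorem \ref{expo}, there is a solution if $\sigma>\gamma+1$ and there is none if $\sigma\le1$.

In case (a), for $\sigma>1$ we have $\into P_{\xi_1}^{-\gamma}\zeta\,d\mu\le C\sum_jj^{-\sigma}<\infty$. So $\kappa(\mu)<\infty$ by \eqref{k2}, and a solution exists.

In case (b) we use the estimate
\begin{equation}\label{green}
G(r_j^{-1}\chi_{B_j}dx)(y)\le C\,d(y)\Big(\frac{r_j}{r_j+|y-\xi_j|}\Big)^{N},\qquad y\in\Omega .
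\end{equation}
Outside the concentric double of $B_j$, it follows from the classical bound $G(x,y)\le Cd(x)d(y)|x-y|^{-N}$. Inside, it follows from $G(\chi_{B_j}dx)\le Cr_j^2$, which is obtained by comparison with the half-space tangent at $\xi_j$ and scaling.

The balls $B(\xi_j,2^{-j-3})$ are disjoint. So, for fixed $y$, the last factor in \eqref{green} is at most $C2^{-jN}$ for all $j$ but one, and it is always at most $1$. Put $f=\sum_j(s_j/a_j)\chi_{B_j}$. Then $f\zeta\mu\le C\sum_jr_j^{-1}\chi_{B_j}dx$, and therefore $G(f\zeta\mu)\le C\zeta$. However,
$$
\into f^{\frac\gamma{\gamma+1}}\zeta\,d\mu\approx\sum_j(s_j^\gamma a_j)^{\frac1{\gamma+1}}=\sum_jj^{-\frac\sigma{\gamma+1}} .
$$
Thus \eqref{new} fails for $\sigma\le\gamma+1$.
\end{proof}

We also record a sufficient condition which involves no capacity. For $\eta\in\partial\Omega$ let
$$
\Gamma\mu(\eta)=\int_{\{|x-\eta|<2d(x)\}}d(x)^{2-N}\,d\mu(x).
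$$
By Fubini's theorem, \eqref{old} is equivalent to $\Gamma\mu\in L^1(\partial\Omega)$.

\begin{corollary}
If $\mu\neq0$ is diffuse and $\Gamma\mu\in L^{\frac1{\gamma+1}}(\partial\Omega)$, then \eqref{P} has a solution. For $\mu=|x-\xi|^{-b}dx$ with $|\xi|=1$, a solution exists if and only if $b<N+1+\gamma(N-1)$.
\end{corollary}

For this last measure \eqref{old} requires $b<N+1$. Related critical exponents for supersolutions in cones appear in \cite{klms}.

\begin{proof}
Let $g=(1+\Gamma\mu)^{\frac1{\gamma+1}}$ and $w=\int_{\partial\Omega}P_\eta\,g(\eta)\,d\eta\in\Su$. The cap $I(x)=\{\eta\in\partial\Omega:|x-\eta|<2d(x)\}$ has area comparable to $d(x)^{N-1}$, and $P_\eta(x)\ge cd(x)^{1-N}$ for $\eta\in I(x)$. Jensen's inequality gives $w(x)^{-\gamma}\le Cd(x)^{1-N}\int_{I(x)}g^{-\gamma}d\eta$. Hence
$$
\into w^{-\gamma}\zeta\,d\mu\le C\int_{\partial\Omega}g^{-\gamma}\,\Gamma\mu\,d\eta\le C\int_{\partial\Omega}g\,d\eta<\infty,
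$$
and $\kappa(\mu)<\infty$ by \eqref{k2}.

Now let $\mu=|x-\xi|^{-b}dx$. We may assume $b>2$, since otherwise \eqref{old} holds. If $|x-\eta|<2d(x)$, then $d(x)\approx|x-\eta|$ and $|x-\eta|+|\eta-\xi|\le5|x-\xi|$. So $\Gamma\mu(\eta)\le C|\eta-\xi|^{2-b}$, which gives existence in the stated range. For the other values of $b$, $\mu$ dominates a positive multiple of the measure \eqref{ex} with $\xi_j=\xi$ and $\sigma=0$. Thus $\Psi(s)\ge cs^{-\gamma}$ for small $s$, and there is no solution by Theorem \ref{expo}.
\end{proof}

\begin{remark}
For a general $h$, the limit condition in \eqref{crit} cannot be replaced by $\kappa(\mu)<\infty$. Take $h(s)=e^{-s}$ and $\mu=e^{P_\xi}dx$. Then $P_\xi+G(dx)$ is a supersolution. If $u$ were a solution, its spherical means would tend to zero at the boundary. So its average on $B_j$, with $\xi_j=\xi$, would be $o(1/s_j)$. By Jensen's inequality we would get $\int_{B_j}h(u)\zeta\,d\mu\ge cr_j^{N+1}e^{c/s_j}\to\infty$, whereas $\into h(u)\zeta\,d\mu<\infty$.
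\end{remark}

\section{A finite energy criterion}\label{s6}

For $s>0$ let $\Phi(s)=\inf\{\mu(\Omega\setminus E):\ E\text{ Borel},\ \capa(E)\le s\}$. The result stated in the Introduction is the case $\theta=1$ of the following theorem.

\begin{theorem}\label{energy}
Let $\mu\ne0$ be diffuse, $\frac12<\theta<\frac{\gamma+1}2$, and $r=\frac{2\theta}{\gamma+1}$. Problem \eqref{P} has a solution $u$ with $u^\theta\in\huz$ if and only if
$$
J:=\int_0^\infty\Big(\frac{\Phi(s)}s\Big)^{r}ds<\infty .
$$
In this case $\into|\nabla u^\theta|^2dx\approx J$, with constants depending only on $\alpha,\beta,\gamma,\theta$.
\end{theorem}

\begin{proof}
Put $\ell=2(1-r)/r>0$, so that $\theta\ell=\gamma+1-2\theta=(\gamma+1)(1-r)$.

\emph{Necessity.} Let $z=u^\theta\in\huz$. Lemma \ref{basic}(c), with $\nu=u^{-\gamma}\mu$ and $w=u$, gives
\begin{equation}\label{e1}
\into z^{-\ell}d\mu=\into z^2u^{-\gamma-1}d\mu\le\beta\into|\nabla z|^2dx .
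\end{equation}
For $j\in\mathbb{Z}$ let $c_j=\capa(\{z>2^j\})$ and $M_j=\mu(\{z\le2^j\})$. Testing the capacity with $\min(1,(2^{1-j}z-1)^+)$, and using \eqref{e1}, we find
$$
\sum_j4^jc_j\le4\into|\nabla z|^2dx,\qquad\sum_j2^{-j\ell}M_j\le C\into|\nabla z|^2dx .
$$
In particular $c_j\to0$ as $j\to+\infty$ and $M_j\to0$ as $j\to-\infty$. Moreover $\Phi(s)\le M_j$ whenever $s\ge c_j$. So for each $s>0$ either $\Phi(s)=0$, or $c_j\le s<c_{j-1}$ for some $j$. Since $\ell r=2(1-r)$, H\"older's inequality gives
$$
J\le\frac1{1-r}\sum_jM_j^{\,r}c_{j-1}^{1-r}
\le C\Big(\sum_j2^{-j\ell}M_j\Big)^r\Big(\sum_j4^jc_j\Big)^{1-r}\le C\into|\nabla z|^2dx .
$$

\emph{Sufficiency.} Let $J<J'<\infty$. By monotonicity, $\sum_{k\in\mathbb{Z}}2^{k(1-r)}\Phi(2^k)^r\le2J$. So we can choose numbers $\phi_k>\Phi(2^k)$ with
$$
\sum_{k\in\mathbb{Z}}2^{k(1-r)}\phi_k^r\le2J' .
$$
Take Borel sets $E_k$ with $\capa(E_k)\le2^k$ and $\mu(\Omega\setminus E_k)\le\phi_k$. Take also nonnegative $z_k\in\huz$ with $z_k\ge1$ q.e. on $E_k$ and $\into|\nabla z_k|^2dx\le2^{k+1}$. Put
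$$
t_k=(2^{-k}\phi_k)^{r/2},\qquad z=\sup_k\,t_kz_{k+1},
$$
and note that $2^kt_k^2=t_k^{-\ell}\phi_k=2^{k(1-r)}\phi_k^r$. The Dirichlet integral of a finite maximum does not exceed the sum of the Dirichlet integrals. Hence $z\in\huz$, $\into|\nabla z|^2dx\le8J'$, and $z\ge t_k$ q.e. on $E_{k+1}$.

Since $\phi_k\to0$ as $k\to+\infty$, $\mu$-almost every point belongs to some $E_i$. Each set $\bigcap_{k\le i}E_k$ has zero capacity, so it is $\mu$-negligible. Therefore the sets $E_{k+1}\setminus E_k$ cover $\mu$-almost all of $\Omega$, and
$$
\into z^{-\ell}d\mu\le\sum_kt_k^{-\ell}\phi_k\le2J' .
$$

We now go back to \eqref{Pn}. Lemma \ref{basic}(c), with $\nu=v_n^{-\gamma}\mu_n$ and $w=v_n$, gives $\into z^2v_n^{-\gamma-1}d\mu_n\le8\beta J'$. By H\"older's inequality,
$$
\into v_n^{2\theta-\gamma-1}d\mu_n\le\Big(\into z^2v_n^{-\gamma-1}d\mu_n\Big)^{1-r}\Big(\into z^{-\ell}d\mu\Big)^r\le CJ' .
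$$
Since $u_n$ is bounded, $v_n^{2\theta-1}-n^{1-2\theta}\in\huz$ can be used as a test function in \eqref{Pn}. This gives
\begin{equation}\label{e2}
\frac{\alpha(2\theta-1)}{\theta^2}\into|\nabla v_n^\theta|^2dx\le\into v_n^{2\theta-\gamma-1}d\mu_n .
\end{equation}
Thus $v_n^\theta-n^{-\theta}$ is bounded in $\huz$, and it converges pointwise to $U^\theta$. It follows that $U^\theta\in\huz$ and $\into|\nabla U^\theta|^2dx\le CJ'$. In particular $U\not\equiv\infty$, so $\kappa(\mu)<\infty$ by \eqref{k3}. By Theorem \ref{main} and Proposition \ref{approx}, $U$ is the solution. We conclude by letting $J'$ decrease to $J$.
\end{proof}

\begin{remark}
At the endpoint $\theta=\frac{\gamma+1}2$ we have $\ell=0$. Then \eqref{e1} and \eqref{e2} show that, for a diffuse $\mu\ne0$, a solution with $u^{\frac{\gamma+1}2}\in\huz$ exists if and only if $\mu(\Omega)<\infty$. So this form of the boundary condition, used in \cite{bo,op}, is available exactly for bounded data.
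\end{remark}

Theorem \ref{energy} is informative even for the Lebesgue measure: it shows how the exponent $3$ of \cite{lm} depends on the boundary.

\begin{corollary}
Assume that Hardy's inequality $\into z^2d(x)^{-2}dx\le C\into|\nabla z|^2dx$ holds in $\huz$, and that $|\{d<\eps\}|\approx\eps^\lambda$ for small $\eps$, with $0<\lambda<2$. Let $\mu=dx$ and $\gamma>1$. Then the solution of \eqref{P} belongs to $\huz$ if and only if $\gamma<\frac{2+\lambda}{2-\lambda}$.
\end{corollary}

\begin{proof}
The function $\min(1,d/\eps)$ shows that $\capa(\{d\ge\eps\})\le C\eps^{\lambda-2}$, and so $\Phi(C\eps^{\lambda-2})\le C\eps^\lambda$. Hardy's inequality gives $|E\cap\{d<\eps\}|\le C\eps^2\capa(E)$, and so $\Phi(c\eps^{\lambda-2})\ge c\eps^\lambda$. Hence $\Phi(s)/s\approx s^{-2/(2-\lambda)}$ for large $s$. Since $\Phi$ is bounded, the integral $J$ with $\theta=1$ is finite exactly when $(\gamma+1)(2-\lambda)<4$.
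\end{proof}

In a Lipschitz domain $\lambda=1$, so the threshold is $3$ for every matrix $A$ as in Section \ref{s2}. In the von Koch snowflake $\lambda=2-\log_34$, and Hardy's inequality holds as in every bounded simply connected plane domain \cite{an}. There the threshold is $2\log_23-1$, which is about $2.17$.

\end{document}
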